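\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Power-law stability for invariant measures of diffusions with Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fathi and Mikulincer proved that the invariant measure of a diffusion with Sobolev-type coefficients depends on these coefficients with a logarithmic modulus of continuity. We show that the modulus is a power, with dimension-free constants, as soon as the two integrability exponents in their assumptions are better than conjugate. Under the one-sided regularity condition that we use, the power is optimal for bounded relative densities, and at the conjugate endpoint no power is possible. If the semigroup contracts pairs of points, the rate is linear up to a logarithm, even for conjugate exponents. This gives a nearly linear inequality between transport distance and Stein discrepancy for moment map kernels.
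\end{abstract}

\section{Introduction}
Consider two diffusions in $\R^d$ driven by one Brownian motion,
\begin{equation}\label{eq_sde}
dX_t=a(X_t)dt+\sqrt{2\tau(X_t)}\,dB_t,\qquad dY_t=b(Y_t)dt+\sqrt{2\sigma(Y_t)}\,dB_t,
\end{equation}
where $\tau$ and $\sigma$ are positive semi-definite. Let $\mu$ and $\nu$ be invariant probability measures for $X$ and $Y$. We look for the best modulus with which
$$\beta:=\|a-b\|_{L^1(\nu)}+\|\sqrt\sigma-\sqrt\tau\|_{L^2(\nu)}$$
controls a transport distance between $\mu$ and $\nu$.

Fathi and Mikulincer \cite{FM} obtained such a control under three assumptions: $a$ and $\sqrt\tau$ have a pointwise Lipschitz constant in $L^{2q}(\mu)$, the density $d\nu/d\mu$ lies in $L^p(\mu)$ with $\frac1p+\frac1q=1$, and $X$ converges exponentially fast in $W_2$. Their Theorem 2.1 bounds the square of a truncated $W_2$ distance by a multiple of
\begin{equation}\label{eq_fm}
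\frac{\ln\ln(1/\beta)}{\ln(1/\beta)}.
\end{equation}
They leave open whether a logarithmic rate is optimal for diffusions.

We show that the logarithmic rate is a borderline phenomenon. Whenever $\frac1p+\frac1q<1$, the rate \eqref{eq_fm} can be replaced by a power of $\beta$, with no ellipticity assumption. For a bounded density the new rate is
$$\beta^{\frac{2q-2}{2q-1}}\ln(1/\beta).$$
Our regularity assumption is a one-sided weakening of the one in \cite{FM}. Under it this exponent is optimal for every finite $q$, and for $q=1$ the true rate is logarithmic. We also prove a nearly linear rate for contractive dynamics and apply it to Stein kernels.

\subsection{Background on stability for rough coefficients}
The estimate of \cite{FM} descends from the work of Crippa and De Lellis \cite{CDL} on flows of Sobolev vector fields, extended to SDEs in \cite{CJ,LL}. Two trajectories separate at an exponential rate, and only finitely many moments of this rate are controlled. Over a fixed time interval one therefore controls only the logarithm of their distance. For continuity equations this loss is real \cite{Sei}.

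In \cite{FM} the trajectories are compared over one long interval, and convergence to equilibrium is used once, at the end. We compare them over a time that is a power of $\beta$, during which a large separation is rare. The many small errors made in this way then have to be propagated. The convergence assumption seems unsuited to this task, since it only compares a solution with $\mu$. However, it holds for every initial law. In particular it holds for $\mu$ plus a small multiple of the error, and linearity of the semigroup then controls the error itself.

\section{Results}
\subsection{Main result}
As in \cite{FM}, well-posedness is taken for granted. Precisely, the first equation in \eqref{eq_sde} defines a Markov semigroup $(P_t)$ with $\mu P_t=\mu$, and $Y$ is a solution of the second with $Y_t\sim\nu$ for all $t$. For each $s$, the first equation can be solved from $X_s=Y_s$ with the same Brownian motion, and this solution is Markov with semigroup $(P_t)$ in the common filtration. This last property holds if the first equation has unique strong solutions. Matrix norms are Hilbert--Schmidt.

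Fix $p\in(1,\infty]$ and $q\in[1,\infty]$ such that
$$\eta:=1-\frac1p-\frac1q\ \geq\ 0.$$
Our assumptions are the following.
\begin{enumerate}[label=H\arabic*.,ref=H\arabic*]
\item\label{H1} (One-sided regularity) There is $G:\R^d\to[0,\infty]$ in $L^q(\mu)$ such that, for $x\neq y$,
$$\langle x-y,a(x)-a(y)\rangle+2\|\sqrt{\tau(x)}-\sqrt{\tau(y)}\|^2\le (G(x)+G(y))|x-y|^2 .$$
\item\label{H2} (Relative density) The density $h=d\nu/d\mu$ exists, $H:=\|h\|_{L^p(\mu)}<\infty$, and $M:=\||x|\|_{L^2(\mu)}+\||x|\|_{L^2(\nu)}<\infty$.
\item\label{H3} (Convergence to equilibrium) There are $\kappa>0$ and $C_H\ge1$ such that, for every probability measure $\rho$ and every $t\ge0$,
$$W_2(\rho P_t,\mu)\le C_He^{-\kappa t}W_2(\rho,\mu).$$
\end{enumerate}
Assumptions \ref{H2} and \ref{H3} are those of \cite{FM}. In place of \ref{H1}, that paper requires
\begin{equation}\label{eq_twosided}
|a(x)-a(y)|,\ \|\sqrt{\tau(x)}-\sqrt{\tau(y)}\|\le(g(x)+g(y))|x-y|,\qquad 1\le g\in L^{2q}(\mu),
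\end{equation}
which gives \ref{H1} with $G=5g^2$. For log-concave $\mu$, condition \eqref{eq_twosided} follows from Sobolev regularity \cite{ABT,FM}. We use the same truncated distance as \cite{FM},
$$\W_{2,R}^2(\mu,\nu):=\inf_\pi\int\min(|x-y|^2,R)\,d\pi,$$
where $\pi$ ranges over couplings. It is convenient to split $\beta$ into two dimensionless parts,
$$\beta_1:=\frac{\|a-b\|_{L^1(\nu)}}{\kappa\sqrt R},\qquad \beta_2:=\frac{\|\sqrt\sigma-\sqrt\tau\|_{L^2(\nu)}}{\sqrt{\kappa R}} .$$

\begin{thm}\label{thm_main}
Assume \ref{H1}, \ref{H2} and \ref{H3}. There is a universal constant $C$ such that, for every $R>0$,
$$\W_{2,R}^2(\mu,\nu)\le C\,C_H^2\,R\,H\;\omega\,\ln\Big(e+\frac{M^2}{R\,\omega}\Big),$$
where $\omega$ is defined as follows.
\begin{enumerate}[label=(\roman*)]
\item If $\eta>0$, then
$$\omega=\Big(1+\frac{\|G\|_{L^q(\mu)}}{\kappa}\Big)\Big(\beta_1^{\frac{2\eta}{1+\eta}}+\beta_2^{2\eta}\Big).$$
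\item If $\eta=0$ and $s:=(\beta_1+\beta_2)^{1/(3q)}\in(0,1)$, then
$$\omega=s+\frac{\|(G/\kappa-1/s)_+\|_{L^q(\mu)}}{\ln(1/s)} .$$
\end{enumerate}
\end{thm}

\begin{rmq}
Part (ii) covers the exponents of \cite{FM} and implies \eqref{eq_fm}. It involves only the part of $G$ above a power of $1/\beta$. So for a fixed process $X$, and with $H$ and $M$ bounded, the rate is little-$o$ of \eqref{eq_fm}. Part (i) gives a power rate as soon as $g$ or $h$ is slightly more integrable than in \cite{FM}. If $\sqrt\tau$ is Lipschitz, no extra integrability is needed: one may then take $G=g+\mathrm{const}\in L^{2q}(\mu)$.
\end{rmq}

\subsection{Optimality of the rate}
For $p=\infty$, the exponent $\frac{2\eta}{1+\eta}$ equals $\frac{2q-2}{2q-1}$. It cannot be increased.

\begin{thm}\label{thm_lower}
Let $q\in[1,\infty)$ and $\theta>\frac{2q-2}{2q-1}$. There is a sequence of pairs of diffusions in $\R^2$, with $\sigma=\tau$ and $\frac12\le d\nu/d\mu\le\frac32$, with the following properties. They satisfy \ref{H1}, \ref{H2} and \ref{H3} with fixed $\kappa$ and $C_H$ and with bounded $\|G\|_{L^q(\mu)}$ and $M$. Along the sequence $\beta\to0$, and
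$$\W^2_{2,1}(\mu,\nu)\ge\beta^{\theta}.$$
If $q=1$, then moreover $\W_{2,1}^2(\mu,\nu)\ge c\,(\ln(1/\beta))^{-4}$ for a constant $c>0$.
\end{thm}

\begin{rmq}
Three questions are not settled here. First, for $p<\infty$ we do not know the best exponent, nor whether some power rate survives when $\eta=0$. Second, for $(p,q)=(\infty,1)$ there is a gap between $(\ln(1/\beta))^{-4}$ and \eqref{eq_fm}. Third, our examples, which are smooth and elliptic away from one point, satisfy the bounds in \eqref{eq_twosided} with $\sqrt G$ for the diffusion coefficient but with $G$ for the drift. So Theorem \ref{thm_lower} proves optimality under \ref{H1}, and not under the stronger condition \eqref{eq_twosided} with the same $q$.
\end{rmq}

\subsection{Contractive dynamics}
Assumption \ref{H3} is often derived from a $W_2$ contraction between any two solutions. This is the case under curvature bounds, and in the application in \cite{FM}. Such a contraction also implies:
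\begin{enumerate}[label=H4.,ref=H4]
\item\label{H4} For all $x,y\in\R^d$ and $t\geq 0$, $\ W_1(\delta_xP_t,\delta_yP_t)\le C_He^{-\kappa t}|x-y|$.
\end{enumerate}
Under \ref{H4} the rate is almost linear, including for conjugate exponents.

\begin{thm}\label{thm_contr}
Assume \ref{H1}, \ref{H2} and \ref{H4}, with any $\eta\ge0$. Set $N=1+4H\|G\|_{L^q(\mu)}$, and assume that $M':=M+\|a\|_{L^2(\nu)}+\|\sqrt\tau\|_{L^4(\nu)}$ is finite. Then
$$W_1(\mu,\nu)\le C_\kappa\,C_H\sqrt N\;\beta\,\ln\Big(e+\frac{NM'}{\beta}\Big),$$
where $C_\kappa$ depends only on $\kappa$.
\end{thm}
Since $\W_{2,R}^2\le\sqrt R\,W_1$, this bound is directly comparable with \eqref{eq_fm}.

\subsection{Related works}
The closest result is \cite{FM}, and we are not aware of an earlier improvement of its rate under assumptions of this type. The estimates of \cite{CJ,LL}, and the recent ones of Li and Mu \cite{LM} for degenerate equations, are logarithmic and concern finite times.

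Stronger rates are known under stronger assumptions. For Lipschitz coefficients, a linear bound is \cite[Theorem 2.2]{FM}. Birrell \cite{Bir} proves a $W_1$ bound that is linear in the uniform norm of the perturbation, for Lipschitz uniformly elliptic equations satisfying a logarithmic Sobolev inequality. Other estimates rely on nondegenerate noise \cite{BKS,GL}, or on second derivative bounds for the semigroup \cite{HWX}.

Two of our tools are borrowed. Writing a long-time error as a telescoping sum of one-step errors is standard for Markov chains, where it is combined with a contraction between arbitrary initial laws \cite{RS}. Estimating $W_2$ along a linear interpolation of measures is the idea behind Peyre's comparison with the $\dot H^{-1}$ norm \cite{Pey}. Lemma \ref{lem_transport} below is a discrete variant of that argument.

\subsection{An application to Stein kernels}
A matrix field $\sigma$ is a Stein kernel for $\nu$ if $\int\langle x,\nabla f\rangle d\nu=\int\langle\sigma,\nabla^2f\rangle d\nu$ for all test functions $f$. Ledoux, Nourdin and Peccati \cite{LNP} bounded the $W_2$ distance from $\nu$ to the standard Gaussian by $\|\sigma-\mathrm I_d\|_{L^2(\nu)}$. For a non-Gaussian target $\mu$, let $\varphi$ be its moment map, that is, the convex function whose gradient pushes $e^{-\varphi}dx$ onto $\mu$. Then $\tau_\mu=\nabla^2\varphi\circ(\nabla\varphi)^{-1}$ is a Stein kernel for $\mu$ \cite{Fat}. For bounded $d\nu/d\mu$, the comparison of $\mu$ and $\nu$ through this kernel in \cite[Theorem 2.5]{FM} has the rate \eqref{eq_fm}. In $W_1$ we obtain the following.

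\begin{cor}\label{cor_stein}
Let $\mu$ be isotropic, with $\alpha\mathrm I_d\le-\nabla^2\ln(d\mu/dx)\le\alpha^{-1}\mathrm I_d$. Let $\sigma$ be a positive semi-definite Stein kernel for $\nu$, and suppose that \eqref{eq_sde} is well posed for $a(x)=b(x)=-x$ and $\tau=\tau_\mu$. With $H=\|d\nu/d\mu\|_\infty$ and $\beta=\|\sqrt\sigma-\sqrt{\tau_\mu}\|_{L^2(\nu)}$,
$$W_1(\mu,\nu)\le C_\alpha\,d^{3/2}\sqrt H\;\beta\,\ln\Big(e+\frac{dH}{\beta}\Big).$$
\end{cor}

\section{Proofs of the stability bounds}
The proof of Theorem \ref{thm_main} has three steps. We first show that over a short time $\varepsilon$, the semigroup moves most of $\nu$ only slightly. Next we add a small multiple of this displacement to $\mu$ and apply \ref{H3}. Finally we sum over consecutive time steps and undo the small multiple. Theorem \ref{thm_contr} uses all dyadic time scales at once.

A linear time change divides $a,b,\tau,\sigma$ and $G$ by $\kappa$. A dilation of space does not affect $\|G\|_{L^q(\mu)}$, $H$, $C_H$ or $\kappa$. We may therefore assume that $\kappa=R=1$, and we write $\W=\W_{2,1}$. Let $p'$ be the conjugate exponent of $p$, so that $p'\le q$. Unlabelled $L^r$ norms are taken with respect to $\mu$.

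The distances $W_2$ and $\W$ are defined by the same formulas for any two finite measures of equal mass. They satisfy the triangle inequality. Their squares are homogeneous of degree one and subadditive in the pair of measures.

\subsection{Proof of Theorem \ref{thm_main}}
The first lemma describes one time step. For $r>0$, put $b_r=3\beta_1/r+6\beta_2^2/r^2$.

\begin{lem}\label{lem_step}
Let $\lambda,K\ge1$ and $\Lambda,r>0$, and set $\varepsilon=1/\lambda$. There are decompositions $\nu=\xi+\zeta$ and $\nu P_\varepsilon=\xi'+\zeta'$ into nonnegative measures such that $\xi'\le K\mu$, the measures $\zeta$ and $\zeta'$ have the same mass $z$, and
$$W_2^2(\xi,\xi')\le\varepsilon e^{4+2\Lambda}r^2b_r,\qquad
z\le\varepsilon b_r+\frac{2\varepsilon H}{\Lambda}\|(G-\lambda)_+\|_{p'}+\nu(h>K).$$
\end{lem}

The second lemma recovers the distance between two measures from a diluted version of their difference. It is proved in the appendix.

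\begin{lem}\label{lem_transport}
Let $\mu,\nu,\nu'$ be probability measures, let $\zeta,\zeta'$ be nonnegative measures of mass $z$, and let $n\ge1$ be an integer. If $\bar\rho=\mu+\frac1n(\nu+\zeta'-\nu'-\zeta)$ is nonnegative, then
$$\W^2(\mu,\nu)\le12\big(n^2W_2^2(\bar\rho,\mu)+z+W_2^2(\nu',\mu)\big).$$
\end{lem}

We deduce the theorem from these two lemmas before proving the first one.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Lemma \ref{lem_step} with an integer $K$. Since $\xi'\le K\mu$,
$$\rho:=\mu+\frac{\xi-\xi'}{K}$$
is a probability measure. Leaving $\mu-\xi'/K$ in place shows that $W_2^2(\rho,\mu)\le W_2^2(\xi,\xi')/K$. For an integer $J\ge1$, let $\bar\rho=\frac1J\sum_{j<J}\rho P_{j\varepsilon}$. By \ref{H3}, subadditivity, and the bound $\sum_{j\geq0} e^{-2j\varepsilon}\le2/\varepsilon$,
$$W_2^2(\bar\rho,\mu)\le\frac{2C_H^2}{JK\varepsilon}W_2^2(\xi,\xi').$$
On the other hand, $\xi-\xi'=\nu-\nu P_\varepsilon+\zeta'-\zeta$, so the sum telescopes:
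$$\bar\rho=\mu+\frac1{JK}\Big(\nu+\sum_{j<J}\zeta'P_{j\varepsilon}-\nu P_{J\varepsilon}-\sum_{j<J}\zeta P_{j\varepsilon}\Big).$$
Apply Lemma \ref{lem_transport} with $n=JK$ and $\nu'=\nu P_{J\varepsilon}$, and use \ref{H3} once more for $\nu'$. This gives
$$\W^2(\mu,\nu)\le12\big(J\varepsilon\,\Phi+C_H^2M^2e^{-2J\varepsilon}\big)$$
for any $\Phi>0$ such that
\begin{equation}\label{eq_Phi}
\Phi\ge\frac{2H}{\Lambda}\|(G-\lambda)_+\|_{p'}+\lambda\,\nu(h>K)+\big(1+2e^{4+2\Lambda}C_H^2K\lambda r^2\big)b_r .
\end{equation}
Choosing $J=\lceil\frac1{2\varepsilon}\ln(e+C_H^2M^2/\Phi)\rceil$, we get
$$\W^2(\mu,\nu)\le30\,\Phi\ln\big(e+C_H^2M^2/\Phi\big).$$
It remains to choose the parameters so that \eqref{eq_Phi} holds with $\Phi=CC_H^2H\omega$.

In both cases we take $K=\lceil HK_0\rceil\le2HK_0$ for some $K_0\ge1$. If $p<\infty$, Markov's inequality gives $\nu(h>K)\le HK_0^{1-p}$. If $p=\infty$, the formulas below give $K_0=1$, and $\nu(h>K)=0$.

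\emph{Case $\eta>0$.} Let $\mathcal G=1+\|G\|_q$ and $t=\beta_1^{2\eta/(1+\eta)}+\beta_2^{2\eta}$, so that $\omega=\mathcal Gt$. If $t>1$ there is nothing to prove, since $\W\le1$. If $t=0$, run the argument with an arbitrary $t>0$ and let $t\to0$. Put $m=q/p'\in(1,\infty]$ and choose
$$\Lambda=1,\quad \lambda_0=t^{-1/(m-1)},\quad\lambda=\mathcal G\lambda_0,\quad K_0=(\lambda_0/t)^{1/(p-1)},\quad r^2=\frac1{K_0\lambda_0}.$$
For $q<\infty$ we have $\|(G-\lambda)_+\|_{p'}\le\lambda^{1-m}\|G\|_q^m\le\mathcal Gt$, and for $q=\infty$ this norm vanishes. Also $\lambda\,\nu(h>K)\le H\mathcal Gt$ and $K\lambda r^2\le2H\mathcal G$. Since $(1-1/m)/p'=\eta$, we have
$$K_0\lambda_0=t\,(\lambda_0/t)^{p'}=t^{1-1/\eta},$$
so $r^2=t^{1/\eta-1}$. The definition of $t$ gives $\beta_1\le t^{(1+\eta)/(2\eta)}=rt$ and $\beta_2^2\le t^{1/\eta}=r^2t$. Hence $b_r\le9t$, and \eqref{eq_Phi} holds with $\Phi=CC_H^2H\omega$.

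\emph{Case $\eta=0$.} Now $p'=q$ and $\beta_1+\beta_2=s^{3q}$. Choose
$$\Lambda=\ln(1/s),\qquad\lambda=1/s,\qquad K_0=s^{-2(q-1)},\qquad r=s^{3q-1}.$$
Then $\lambda\,\nu(h>K)\le Hs$, $b_r\le9s$, and $e^{2\Lambda}K\lambda r^2\le2Hs^{4q-3}\le2H$. Again \eqref{eq_Phi} holds with $\Phi=CC_H^2H\omega$.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem_step}}
Let $X$ solve the first equation from $X_s=Y_s$. We use the usual exponential weight from stochastic Gronwall arguments:
\begin{equation}\label{eq_U}
\Gamma_t=\int_s^t\big(G(X_v)+G(Y_v)\big)dv,\qquad U_t=e^{-\Gamma_t}|X_t-Y_t|.
\end{equation}
Since $P_t$ is a contraction of $L^{p'}(\mu)$, H\"older's inequality gives, for every $f\ge0$,
\begin{equation}\label{eq_holder}
\E f(X_t)\le H\|f\|_{p'},\qquad \E f(Y_t)\le H\|f\|_{p'}.
\end{equation}
In particular $\Gamma$ is almost surely finite.

\begin{lem}\label{lem_ito}
For every $r>0$ and every stopping time $S$ with values in $[s,s+\varepsilon]$,
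$$\E\Big[\sqrt{r^2+U_S^2}-r\Big]\le\varepsilon\Big(\beta_1+\frac{2\beta_2^2}{r}\Big).$$
\end{lem}
\begin{proof}
Write $Z=X-Y$. By It\^o's formula, the drift of $|Z|^2$ is
$$2\langle Z,a(X)-b(Y)\rangle+2\|\sqrt{\tau(X)}-\sqrt{\sigma(Y)}\|^2.$$
By \ref{H1}, this is at most
$$2(G(X)+G(Y))|Z|^2+2|Z|\,|a-b|(Y)+4\|\sqrt\sigma-\sqrt\tau\|^2(Y).$$
The weight $e^{-2\Gamma}\le 1$ cancels the first term, so the drift of $U^2$ is at most $2U|a-b|(Y)+4\|\sqrt\sigma-\sqrt\tau\|^2(Y)$. The function $y\mapsto\sqrt{r^2+y}$ is increasing and concave. Hence the drift of $\sqrt{r^2+U^2}$ is at most $|a-b|(Y)+\frac2r\|\sqrt\sigma-\sqrt\tau\|^2(Y)$. We conclude by localization, Fatou's lemma, and the fact that $Y_t\sim\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_step}]
Take $s=0$ and consider the event
$$\mathcal E=\{U_\varepsilon\le r,\ \ \Gamma_\varepsilon\le2+\Lambda,\ \ h(Y_0)\le K\}.$$
Let $\xi$ and $\xi'$ be the laws of $Y_\varepsilon$ and $X_\varepsilon$ restricted to $\mathcal E$, and let $\zeta$ and $\zeta'$ be their laws restricted to its complement. Then $\xi'\le(\one_{h\le K}\,\nu)P_\varepsilon\le K\mu P_\varepsilon=K\mu$.

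We have $\sqrt{r^2+U^2}-r\ge\min(U^2,r^2)/(3r)$, so Lemma \ref{lem_ito} gives $\E\min(U_\varepsilon^2,r^2)\le\varepsilon r^2b_r$. On $\mathcal E$ we have $|X_\varepsilon-Y_\varepsilon|^2\le e^{4+2\Lambda}\min(U_\varepsilon^2,r^2)$, which proves the bound on $W_2^2(\xi,\xi')$. It also follows that $\PP(U_\varepsilon>r)\le\varepsilon b_r$. Finally, since $\lambda\varepsilon=1$,
$$\Gamma_\varepsilon\le2+\int_0^\varepsilon\big((G-\lambda)_+(X_v)+(G-\lambda)_+(Y_v)\big)dv .$$
By \eqref{eq_holder} and Markov's inequality, $\PP(\Gamma_\varepsilon>2+\Lambda)\le2\varepsilon H\|(G-\lambda)_+\|_{p'}/\Lambda$. A union bound gives the estimate on $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_contr}}
\begin{proof}
Let $f$ be $1$-Lipschitz with $\int fd\mu=0$. By Kantorovich duality it suffices to bound $\int fd\nu$. By \ref{H4}, the function $F=\int_0^\infty P_tf\,dt$ is well defined and $C_H$-Lipschitz, and $P_tF-F=-\int_0^tP_vf\,dv$. For a path $Z$, write
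$$\Delta(Z;S,T)=F(Z_T)-F(Z_S)+\int_S^Tf(Z_t)dt .$$
Then $\int fd\nu=\E\Delta(Y;0,1)$. Along a solution of the first equation started with law $\nu$, the process $\Delta$ is a martingale in its last argument. We split $[0,1]$ by a stopping argument of Calder\'on--Zygmund type.

\emph{The partition.} Fix $n\ge1$. For each dyadic interval $I=[s_I,t_I]\subset[0,1]$ of generation at most $n$, let $X^I$ solve the first equation from $X^I_{s_I}=Y_{s_I}$. Define $\Gamma^I$ and $U^I$ by \eqref{eq_U}. Let $S_I$ be the first time at which $\Gamma^I$ reaches $1$, capped at $t_I$, and call $I$ \emph{bad} if $S_I<t_I$. By \eqref{eq_holder}, $I$ is bad with probability at most $2|I|H\|G\|_q$. Define the stopping times
$$T_I=t_I\wedge\max\Big(s_I,\max_{I'\supsetneq I}S_{I'}\Big),\qquad T_I'=T_I\vee S_I,$$
where $I'$ runs over the dyadic ancestors of $I$. Up to endpoints, $t\in[T_I,T_I']$ exactly when $I$ is the largest interval containing $t$ with $t<S_I$. So the intervals $[T_I,T_I']$, together with the remainders $[T_I',t_I]$ for $I$ of generation $n$, tile $[0,1]$.

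Call $I$ \emph{used} if $T_I<T_I'$. In that case $T_I'=S_I$, and either $I=[0,1]$ or the parent of $I$ is bad. A remainder has positive length only if its interval is bad. Hence the expected number of used intervals in each generation is at most $N$, and so is the expected number of nontrivial remainders.

\emph{The used intervals.} Before time $S_I$ we have $|X^I-Y|\le eU^I$. Writing $U\le r+(\sqrt{r^2+U^2}-r)$ and using Lemma \ref{lem_ito}, we get, for every stopping time $S$ with values in $I$,
$$\E\big[\one_{I\text{ used}}\one_{S\le S_I}|X^I_S-Y_S|\big]\le e\,\delta_I,\qquad\delta_I:=r\,\PP(I\text{ used})+|I|\Big(\beta_1+\frac{2\beta_2^2}r\Big).$$
By optional stopping, $\E\Delta(X^I;T_I,T_I')=0$. Subtracting this and using the Lipschitz bounds on $F$ and $f$ gives
$$|\E\Delta(Y;T_I,T_I')|\le(2C_H+1)e\,\delta_I.$$
With $r=\beta/\sqrt N$, the sum of the $\delta_I$ over one generation is at most $4\sqrt N\beta$.

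\emph{The remainders.} Let $\mathcal J$ be their union, so that $\E|\mathcal J|\le N2^{-n}$. We bound the increments of $Y$ directly from its equation. Since $\|f\|_{L^2(\nu)}\le M$,
$$\E\int_{\mathcal J}(|b|+|f|)(Y_t)\,dt\le\beta_1+(N2^{-n})^{1/2}M'.$$
By the Cauchy--Schwarz inequality and It\^o's isometry, the stochastic integrals over the remainders have total expected norm at most
$$\sqrt N\Big(2\,\E\int_{\mathcal J}\|\sqrt{\sigma(Y_t)}\|^2dt\Big)^{1/2}\le\sqrt{2N}\big(\beta_2+(N2^{-n})^{1/4}M'\big).$$

Adding all the contributions, we find
$$W_1(\mu,\nu)\le CC_H\big((n+1)\sqrt N\beta+N2^{-n/4}M'\big).$$
Take $n=\lceil4\log_2(e+NM'/\beta)\rceil$. If $\beta=0$, let $r\to0$ and then $n\to\infty$ instead.
\end{proof}

\section{Proof of the lower bounds}
The example has independent radial and angular parts. Its angle diffuses at a constant rate, even close to the origin. There, a very small displacement changes the angle by a fixed amount, and this change persists when the particle moves out again. Assumption \ref{H3} nevertheless holds, because the mass near the origin is small.

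Fix $q\in[1,\infty)$ and $\gamma\in(0,1)$, and let $r>0$ be small. In this section, constants depend only on $q$ and $\gamma$. Define $\Lambda$ and $D$ by
$$D:=\frac{e^{-\Lambda^2/2}}{\Lambda}=\frac{r^{2q-2}}{\ln(1/r)},$$
and put $\ell=1/\Lambda$. As $r\to0$, we have $\Lambda\to\infty$ and $\Lambda^2\le C\ln(1/r)$. If $q=1$, then $\Lambda^2\le2\ln\ln(1/r)$.

\subsection{The reference diffusion}
Let $w$ be the probability density on $(0,\infty)$ given by
$$w(u)=\frac uZ\Big(\frac u{u+r}\Big)^{2q}e^{-(u-\Lambda)^2/2},\qquad V:=\frac{w'}w=\frac1u+\frac{2qr}{u(u+r)}+\Lambda-u .$$
The normalizing constant satisfies $Z\asymp\Lambda$, and
\begin{equation}\label{eq_w}
V'\le-1,\qquad V\ge\frac1u-u,\qquad w(u)\asymp Du\min(1,u/r)^{2q}\quad\text{for }u\le\ell.
\end{equation}
Let $u_t$ be the diffusion with generator $\mathcal A=\partial_u^2+V\partial_u$, and let $Q_t$ be its semigroup. It is reversible for $w$ and does not reach $0$. Let $\vartheta_t$ be an independent Brownian motion on $\mathbb T=\R/2\pi\mathbb Z$ with generator $2\partial_\vartheta^2$. We set
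$$X_t=u_t^\gamma e^{i\vartheta_t}\in\R^2 .$$
A process started at the origin leaves it at once, and we give it a uniform initial angle. In the coordinates $(u,\vartheta)$, the generator is $L=\mathcal A+2\partial_\vartheta^2$, and the invariant measure is $\mu=w(u)\,du\,d\vartheta/2\pi$. With $\Pi$ the orthogonal projection on $\R x$, the coefficients in \eqref{eq_sde} are
$$a(x)=\Big(\frac{\gamma V}u+\frac{\gamma(\gamma-1)}{u^2}-2\Big)x,\qquad\sqrt{\tau(x)}=\gamma u^{\gamma-1}\Pi+\sqrt2\,u^\gamma(\mathrm I_2-\Pi).$$
Their values at the origin play no role.

\begin{lem}\label{lem_ex_H1}
Assumption \ref{H1} holds with $G=C(1+\Lambda/u+u^{-2})$, and $\|G\|_{L^q(\mu)}\le C$.
\end{lem}
\begin{proof}
Let $G_0=1+\Lambda/u+u^{-2}$. We have $|V|\le C(u^{-1}+\Lambda+u)$ and $|V'|\le C(1+u^{-2})$. Therefore
$$\frac{|a(x)|}{|x|}+\|\nabla a(x)\|\le CG_0(x),\qquad\frac{\|\sqrt{\tau(x)}\|^2}{|x|^2}+\|\nabla\sqrt{\tau}(x)\|^2\le CG_0(x).$$
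If $|x-y|\le|y|/2$, then $G_0\le CG_0(y)$ on the segment $[x,y]$, and we use the bounds on the derivatives. Otherwise $|x|+|y|\le5|x-y|$, and we use the bounds on the values. In both cases,
\begin{align*}
|a(x)-a(y)|&\le C(G_0(x)+G_0(y))|x-y|,\\
\|\sqrt{\tau(x)}-\sqrt{\tau(y)}\|^2&\le C(G_0(x)+G_0(y))|x-y|^2 .
\end{align*}
This proves \ref{H1}. For the norm, $G_0\le C$ when $u\ge\Lambda/2$. The region $\ell\le u\le\Lambda/2$ has mass at most $C\Lambda e^{-\Lambda^2/8}$, and $G_0\le C\Lambda^2$ there. For $u\le\ell$ we have $G_0\le3u^{-2}$, and \eqref{eq_w} gives $\int_0^\ell u^{-2q}w\le CDr^{2-2q}\ln(1/r)=C$.
\end{proof}

\subsection{Convergence to equilibrium}
We use an identity of Graham \cite[Proposition 2]{Gra}. For a probability measure $m$ on $\mathbb T$, with $\hat m(k)=\int e^{-ik\vartheta}dm$, the $W_2$ distance to the uniform measure for the arc length metric is
\begin{equation}\label{eq_graham}
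\mathsf d(m)=\Big(\sum_{k\ne0}\frac{|\hat m(k)|^2}{k^2}\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem_ex_H3}
Assumption \ref{H3} holds with $\kappa=\gamma$ and $C_H\le C$.
\end{lem}
\begin{proof}
\emph{Step 1: negative moments.} We claim that, for $0<s<2$,
\begin{equation}\label{eq_A1}
\E[u_t^{-s}\mid u_0]\le C_se^{st}u_0^{-s}.
\end{equation}
The drift $1/u-u$ is that of the modulus of a planar Ornstein--Uhlenbeck process. By \eqref{eq_w} and the comparison theorem, $u_t$ stochastically dominates $|\Xi|$, where $\Xi$ is a planar Gaussian vector with covariance $\varsigma^2\mathrm I_2$ and mean of norm $v=e^{-t}u_0$. On the disc $\{|\Xi|\le v/2\}$, its density is at most $(2\pi\varsigma^2)^{-1}e^{-v^2/(8\varsigma^2)}\le Cv^{-2}$. Hence $\E|\Xi|^{-s}\le C_sv^{-s}$, which is \eqref{eq_A1}.

\emph{Step 2: radial displacements.} Drive two radial processes with $u_0<u_0'$ by the same noise. Since $V'\le-1$, we have $0\le u_t'-u_t\le e^{-t}(u_0'-u_0)$. Concavity of $u\mapsto u^\gamma$, and \eqref{eq_A1} with $s=2-2\gamma$, give
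$$\|(u_t')^\gamma-u_t^\gamma\|_{L^2}\le\gamma e^{-t}(u_0'-u_0)\|u_t^{\gamma-1}\|_{L^2}\le Ce^{-\gamma t}\,\gamma u_0^{\gamma-1}(u_0'-u_0).$$
Summing over a fine subdivision of $[u_0,u_0']$, we obtain
\begin{equation}\label{eq_radial}
\|(u_t')^\gamma-u_t^\gamma\|_{L^2}\le Ce^{-\gamma t}\big((u_0')^\gamma-u_0^\gamma\big).
\end{equation}
This extends to $u_0=0$ by monotone limits.

Now let $(x,y)$ be an optimal coupling of $\rho$ and $\mu$. Let $\tilde x$ have the modulus of $y$ and the angle of $x$, and call its law $\tilde\rho$. Then $|x-\tilde x|\le|x-y|$ and $|\tilde x-y|\le2|x-y|$. Running the processes from $x$ and $\tilde x$ with the same angle, \eqref{eq_radial} gives
$$W_2(\rho P_t,\tilde\rho P_t)\le Ce^{-\gamma t}W_2(\rho,\mu).$$

\emph{Step 3: angular displacements.} Under $\tilde\rho$, the variable $u$ has density $w$. Let $m_u$ be the conditional law of the angle given $u$, and let $\phi(u)=\mathsf d(m_u)$. The angle of $y$ is uniform given $u$, and an arc is at most $\pi/2$ times its chord. So
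$$\int u^{2\gamma}\phi^2w\le\pi^2W_2^2(\rho,\mu).$$
By independence and reversibility, the conditional law of the angle under $\tilde\rho P_t$ has Fourier coefficients $e^{-2k^2t}\int\hat m_v(k)\,Q_t(u,dv)$. By \eqref{eq_graham} and Minkowski's inequality, its distance to the uniform measure is at most $e^{-2t}Q_t\phi(u)$. The Cauchy--Schwarz inequality, and \eqref{eq_A1} with $s=2\gamma$, give
$$(Q_t\phi)^2\le Q_t(u^{-2\gamma})\,Q_t(u^{2\gamma}\phi^2)\le Ce^{2\gamma t}u^{-2\gamma}Q_t(u^{2\gamma}\phi^2).$$
We transport along each circle and use the invariance of $w$:
$$W_2^2(\tilde\rho P_t,\mu)\le e^{-4t}\int u^{2\gamma}(Q_t\phi)^2w\le Ce^{-(4-2\gamma)t}W_2^2(\rho,\mu).$$
Since $4-2\gamma\ge2\gamma$, the lemma follows from the triangle inequality.
\end{proof}

\subsection{The perturbation}
\begin{proof}[Proof of Theorem \ref{thm_lower}]
Fix a smooth function $\chi\ge0$, not identically zero, supported in $[1,2]$. Put
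$$j(u)=c_r\chi(u/r),\qquad\psi=\int_0^\infty e^{-2t}Q_tj\,dt,$$
with $c_r>0$ chosen so that $\sup\psi=1$. Then $\psi$ is smooth and $2\psi-\mathcal A\psi=j$. By the strong Markov property, the supremum is attained at some $r_*\in[r,2r]$. Define
$$h=1+\tfrac12\psi(u)\cos\vartheta,\qquad\nu=h\mu,\qquad v=-\frac{j(u)\sin\vartheta}{2h}.$$
Let $Y$ have generator $L+v\partial_\vartheta$. In other words, $\sigma=\tau$ and $b(x)=a(x)+v\,x^\perp$.

We have $Lh=-\frac12j\cos\vartheta=\partial_\vartheta(vh)$, and $L$ is symmetric in $L^2(\mu)$. Hence $\int(Lf+v\partial_\vartheta f)\,d\nu=0$ for all $f\in C_c^\infty(\R^2\setminus\{0\})$. The radial part is unchanged, so the martingale problem on the punctured plane is well posed and nonexplosive. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, these two facts imply that $\nu$ is invariant for $Y$.

\emph{The perturbation is small.} Let $\chi_1$ be a smooth cutoff, equal to $1$ on $[1,2]$ and supported in $[\frac12,3]$. Integrating by parts, and using $0\le\psi\le1$ and \eqref{eq_w},
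$$\int jw=\int\psi\,(2-\mathcal A)[\chi_1(\cdot/r)]\,w\le Cr^{-2}\int_{r/2}^{3r}w\le CD .$$
Therefore, for small $r$,
\begin{equation}\label{eq_beta}
0<\beta=\int u^\gamma|v|h\,d\mu\le Cr^\gamma D\le r^{2q-2+\gamma}.
\end{equation}

\emph{Its effect is felt at scale $\ell$.} Let $S(u)=\int_u^\ell1/w$. By \eqref{eq_w}, $S(u)\asymp D^{-1}\ln(\ell/u)$ on $[r,\ell]$. Start $u_t$ from $u\in(r_*,\ell)$, let $T$ be its exit time from this interval, and let $\mathcal H$ be the event that it exits at $r_*$. Then $\PP_u(\mathcal H)=S(u)/S(r_*)$. The Green function of the interval with respect to $w$ is
$$\frac{\big(S(r_*)-S(u\wedge u')\big)\,S(u\vee u')}{S(r_*)}\le S(u).$$
Consequently
$$\E_u[T\one_{\mathcal H}]\le S(u)\int_{r_*}^\ell\PP_{u'}(\mathcal H)\,w(u')\,du'=\PP_u(\mathcal H)\int_{r_*}^\ell Sw\le C\ell^2\,\PP_u(\mathcal H).$$
Since $\psi(r_*)=1$, the strong Markov property gives $\psi(u)\ge\E_u[e^{-2T}\one_{\mathcal H}]\ge(1-C\ell^2)\PP_u(\mathcal H)$. Thus $\psi\ge c/\ln(1/r)$ on the annulus $\mathcal N=\{\ell/4\le u\le\ell/2\}$.

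Now take $f=\chi(4u/\ell)\cos\vartheta$. It is bounded, supported in $\mathcal N$ and $C\ell^{-\gamma}$-Lipschitz, so
$$|f(x)-f(y)|\le C\ell^{-\gamma}\min(|x-y|,1)\big(\one_{\mathcal N}(x)+\one_{\mathcal N}(y)\big).$$
We have $\mu(\mathcal N)=\nu(\mathcal N)\asymp D\ell^2$ and $\int fd\mu=0$. Integrating against a coupling and applying the Cauchy--Schwarz inequality,
$$\frac{cD\ell^2}{\ln(1/r)}\le\int fd\nu\le C\ell^{-\gamma}(D\ell^2)^{1/2}\,\W_{2,1}(\mu,\nu).$$

\emph{Conclusion.} So far $M\le C\Lambda^\gamma$, so we dilate space by the factor $\ell^\gamma$ to make $M$ bounded. This preserves the constants in Lemmas \ref{lem_ex_H1} and \ref{lem_ex_H3}, decreases $\beta$, and multiplies $\W_{2,1}$ by a factor of at least $\ell^\gamma$. After the dilation,
$$\W^2_{2,1}(\mu,\nu)\ge\frac{cD\ell^{6}}{\ln^2(1/r)}=\frac{c\,r^{2q-2}}{\Lambda^6\ln^3(1/r)} .$$
Choose $\gamma$ so close to $1$ that $\theta(2q-2+\gamma)>2q-2$. By \eqref{eq_beta}, the right-hand side exceeds $\beta^\theta$ for small $r$. If $q=1$, then $\Lambda^6\le\ln(1/r)\le\gamma^{-1}\ln(1/\beta)$ for small $r$, which gives the logarithmic bound.
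\end{proof}

\section{Proof of the application to Stein kernels}
\begin{proof}[Proof of Corollary \ref{cor_stein}]
We use three facts from \cite[Section 4]{FM}.
\begin{itemize}
\item The kernel satisfies $\tau_\mu\le\alpha^{-1}\mathrm I_d$ (Proposition 4.4 there).
\item Outside a null set, $\sqrt{\tau_\mu}$ satisfies the inequality in \eqref{eq_twosided} with $\|g\|_{L^2(\mu)}\le C_\alpha d^{3/2}$ (Lemma 4.2 there).
\item The semigroup contracts $W_2$ at rate $1/2$ in the Hessian metric of $\varphi$, by Kolesnikov's curvature bound \cite{Kol}. This metric is equivalent to the Euclidean one, with constants depending only on $\alpha$ (proof of Lemma 4.6 there).
\end{itemize}
The second fact gives \ref{H1} with $q=1$ and $G=4g^2$, where $G$ is set to $+\infty$ on the null set. The third gives \ref{H4} with $\kappa=1/2$ and $C_H\le C_\alpha$. With $p=\infty$, we have $N\le C_\alpha d^3H$ and $M'\le C_\alpha\sqrt{dH}$. For $\beta\le1$, the claim follows from Theorem \ref{thm_contr}. For $\beta>1$, it follows from $W_1(\mu,\nu)\le M\le2\sqrt{dH}$.
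\end{proof}

\appendix
\section{A transport inequality for diluted perturbations}
\begin{proof}[Proof of Lemma \ref{lem_transport}]
For $0\le k\le n$, let $m_k=\frac kn(\nu+\zeta')+(1-\frac kn)(\nu'+\zeta)$. These measures are nonnegative, and $\mu+m_{k+1}=\bar\rho+m_k$. Leaving $m_k$ in place gives $W_2(\mu+m_k,\mu+m_{k+1})\le W_2(\mu,\bar\rho)$. Summing over $k$,
$$W_2(\mu+\nu+\zeta',\,\mu+\nu'+\zeta)\le nW_2(\mu,\bar\rho).$$

Next we remove $\zeta$ and $\zeta'$. Let $\pi$ be a coupling of the two measures in the last display. Let $f,f'\in[0,1]$ be the densities of $\mu+\nu$ and $\mu+\nu'$ with respect to its two marginals. The measure $f(x)f'(y)\pi$ has marginals dominated by $\mu+\nu$ and $\mu+\nu'$. Since $f(x)f'(y)\ge f(x)+f'(y)-1$, its mass is at least $2+2-(2+z)=2-z$. Completing it arbitrarily to a coupling adds at most $z$ to the truncated cost. Hence
$$\W(\mu+\nu,2\mu)\le\big(n^2W_2^2(\mu,\bar\rho)+z\big)^{1/2}+W_2(\nu',\mu).$$

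Finally,
$$\sqrt2\,\W(\mu,\nu)=\W(2\mu,2\nu)\le\W(2\mu,\mu+\nu)+\W(\mu+\nu,2\nu)\le\W(2\mu,\mu+\nu)+\W(\mu,\nu).$$
So $\W(\mu,\nu)\le(1+\sqrt2)\,\W(2\mu,\mu+\nu)$. The lemma follows, since $2(1+\sqrt2)^2\le12$.
\end{proof}

\end{document}
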